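\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage{tikz-cd}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\Id}{\mathrm{Id}}

\title{Formality and domination in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

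\begin{document}

\begin{abstract}
If a formal space dominates a Poincar\'e duality space $X$ over a field of characteristic $p$, then the cochains of $X$ have a minimal model with $m_n=0$ unless $n\equiv2 \bmod p$. Algebraically this is the only constraint: a unital dga has such a model if and only if it is a bimodule retract of a formal one. None of the remaining arities can be excluded for manifolds. Each is the arity of the first non-removable higher operation of a simply connected closed manifold that receives a degree one map from an integrally formal one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One expects a closed oriented manifold $X$ to be no more complicated than a manifold $Y$ that \emph{dominates} it, i.e.\ maps to it with non-zero degree. Milivojevi\'c, Stelzig and Zoller \cite{MSZ23} proved that rational formality obeys this rule. Formality makes sense over any ring $\kk$, as the property that the associative dga $C^*(X;\kk)$ is quasi-isomorphic to its cohomology, so one would like to drop the assumption of characteristic zero. We show that this is impossible, even for maps of degree one, and we find the statement that holds instead.

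Let $\kk$ be a field of characteristic $p\geq0$. We call an $A_\infty$-algebra \emph{$p$-sparse} if it has a minimal model with
\[
m_n=0\qquad\text{for all } n\not\equiv 2 \bmod p,
\]
and we call a space $p$-sparse if its cochain algebra is. Congruence modulo $0$ is equality, so $0$-sparse means formal.

\begin{thmintro}\label{thmA}
Let $\kk$ be a field of characteristic $p\geq 0$. If $Y$ dominates $X$ over $\kk$, and $Y$ is formal, or merely $p$-sparse, then $X$ is $p$-sparse.
\end{thmintro}

As in \cite{MSZ23}, the dimensions need not agree. Domination means that there is a map $f\colon Y\to X$ of one of the following two kinds.
\begin{enumerate}
\item\label{sit:PD} The cohomology $H^*(X;\kk)$ satisfies Poincar\'e duality, and the fundamental class lies in the image of $f_*$.
\item\label{sit:mfds} The map $f$ is a proper map of manifolds, $X$ is $\kk$-oriented, and its Borel--Moore fundamental class lies in the image of $f_*$.
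\end{enumerate}
In both situations, duality splits $C^*(X)\to C^*(Y)$ as a map of bimodules up to homotopy. For such split maps we obtain a complete answer.

\begin{thmintro}\label{thmB}
Let $\kk$ be a field of characteristic $p\geq0$.
\begin{enumerate}
\item[(i)] Let $A\to B$ be a morphism of $A_\infty$-algebras with an $A$-bimodule homotopy retract, and let $k\in\mathbb N\cup\{\infty\}$. If $B$ has a minimal model with $m_n=0$ for all $n\leq k$ with $n\not\equiv2\bmod p$, then so does $A$.
\item[(ii)] Every $p$-sparse unital dga $A$ admits an $A_\infty$-morphism to a formal dga which has an $A$-bimodule homotopy retract.
\end{enumerate}
In particular, a unital dga is a bimodule retract of a formal algebra if and only if it is $p$-sparse.
\end{thmintro}

Cochain algebras of manifolds are very special dgas, so one could still hope that \Cref{thmA} can be improved by excluding further arities. It cannot.

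\begin{thmintro}\label{thmC}
Let $p$ be a prime and let $n>2$ satisfy $n\equiv2\bmod p$. There is a degree one map $Y\to X$ of simply connected closed smooth manifolds with torsion-free homology such that
\begin{enumerate}
\item[(i)] $Y$ is formal over $\Z$, and hence over every field;
\item[(ii)] $C^*(X;\F_p)$ has a minimal model with $m_i=0$ for $3\leq i<n$, but none with $m_i=0$ for $3\leq i\leq n$.
\end{enumerate}
In particular, domination preserves formality neither over $\F_p$ nor over $\Z$.
\end{thmintro}

For $p=0$, Theorems \ref{thmA} and \ref{thmB}(i) are the two main theorems of \cite{MSZ23}. The proof given there removes one operation at a time and divides by $n-2$ to remove $m_n$. It therefore stops at the first non-removable operation. The closest result in positive characteristic is due to Emprin \cite[Theorem 3.4]{Em26}, who also treats other operads and ground rings. She shows that the vanishing of $m_3,\dots,m_{j+2}$ is inherited when $j!$ is invertible, and deduces the same for dominant maps of finite complexes. Over a field of characteristic $p$ this is the range $k\leq p+1$ of \Cref{thmB}(i), and \Cref{thmC} shows that her range is optimal for manifolds. She also shows that formality need not descend along faithfully flat ring extensions in positive characteristic \cite[\S3.4]{Em26}, so some failure on the algebraic side was to be expected. What we add is the normal form in all arities, its converse, and the manifolds. We do not know whether \Cref{thmB}(ii) has a topological counterpart, i.e.\ whether every $p$-sparse closed manifold is dominated by a formal space.

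Let us outline the arguments and their origins. On a minimal $A_\infty$-algebra, the Euler derivation $x\mapsto|x|x$ has Hochschild coboundary $\sum(n-2)m_n$. That it detects formality in characteristic zero is the theme of \cite{Ka07,Lu10,Ma15,MR19}. A bimodule retract transports it from $B$ to $A$, and we linearize the result in the manner of Poincar\'e and Dulac. The resonant terms account for the arities $n\equiv 2 \bmod p$. Congruences of this shape also arise from weight decompositions in \cite{CH22}. Both sharpness results rest on the identity $(z-t)^p=z^p-t^p$, which is also behind the non-integrable derivations of Gerstenhaber's deformation theory \cite{Ge64}. In \Cref{thmC}, an operation $m_n$ is proportional to the top class of $S^{2p}$ and becomes removable once that class acquires a $p$-th root on $\CP^p$. We pass from complexes to closed manifolds by doubling thickenings, as is done rationally in \cite{La00,MSZ22}.

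Section 2 fixes the algebraic conventions. Theorems \ref{thmB}, \ref{thmA} and \ref{thmC} are proved in Sections 3, 4 and 5, respectively.

\section{Generalities on algebras and modules}

\subsection{$A_\infty$-algebras and retracts}\label{sec:gen}
We use the notation of \cite[\S2]{MSZ23}. An $A_\infty$-structure on $A$ is a square-zero coderivation $D$ of degree $1$ on $\overline TsA$. Its components $d_n\colon (sA)^{\otimes n}\to sA$ are the suspensions of the $m_n$, and it is minimal if $d_1=0$. Morphisms have components $f_n$, while bimodule structures and bimodule morphisms have components $d_{a,b}$ and $r_{a,b}$. Units are ignored unless they are mentioned, and $A^+=\kk\oplus A$ is the unitalization. A \emph{homotopy retract} of $f\colon A\to B$ is a morphism $r\colon B\to A$ of $A_\infty$-$A$-bimodules such that $r_{0,0}f_1$ induces the identity on $H(A)$.

Over any field, minimal models exist, and quasi-isomorphisms of algebras and of bimodules have quasi-inverses \cite{LH03}. Hence quasi-isomorphisms have homotopy retracts, and so does any map of dgas with a left inverse in the derived category of dg bimodules. Retracts can be restricted and composed, so morphisms with a homotopy retract are closed under composition. In particular we may replace source and target by quasi-isomorphic algebras, cf.\ \cite[Lemma 3.1]{MSZ23}.

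In Section 5 we also work over $\Z$. All complexes there are torsion-free, so tensor products preserve quasi-isomorphisms, and all minimal models $H$ are free of finite rank. The cobar construction on $\overline TsH$ is then cofibrant. Thus a zigzag of quasi-isomorphisms from $H$ to a dga can be replaced by a single $A_\infty$-quasi-isomorphism, and minimal models are unique up to isomorphism. The homotopy transfer formulas apply to every complex that is homotopy equivalent to its cohomology, such as the cochains of a finite complex with free homology.

\subsection{Hochschild cochains}\label{sec:hoch}
For an $A$-bimodule $M$ put $C(A,M)=\Hom(\overline TsA,sM)$. A cochain $g$ extends to $\hat g=\sum 1^{\otimes a}\otimes g\otimes1^{\otimes b}$, with values in $TsA\otimes sM\otimes TsA$, and its differential is
\[
\delta g=\Big(\sum d_{a,b}\Big)\hat g-(-1)^{|g|}gD .
\]
For $M=A$ we identify cochains with coderivations, and then $\delta=[D,-]$. A morphism of algebras $f\colon A\to B$ and a morphism of $A$-bimodules $r\colon M\to N$ induce chain maps
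\[
f^*\colon C(B,B)\to C(A,B),\quad g\mapsto gf,\qquad\quad r_*\colon C(A,M)\to C(A,N),\quad g\mapsto \Big(\sum r_{a,b}\Big)\hat g .
\]
Both preserve the property of vanishing in arities $\leq k$.

\section{Proof of \Cref{thmB}}

\subsection{The Euler derivation}
For a minimal $A_\infty$-algebra $A$, let $E_A\in C(A,A)$ be the cochain of arity one given by $E_A(sx)=|x|\,sx$. Since $m_n$ has degree $2-n$,
\begin{equation}\label{eq:euler}
(\delta E_A)_n=(n-2)\,d_n .
\end{equation}

\begin{lem}[Normal form]\label{lem:normal}
Let $A$ be minimal. Let $\Theta$ be a coderivation of degree $0$ with $\Theta_1=E_A$ such that $[D,\Theta]$ vanishes in arities $\leq k$. Then $A$ is isomorphic to a minimal $A_\infty$-algebra with $d_n=0$ for all $n\leq k$ with $n\not\equiv2\bmod p$.
\end{lem}

\begin{proof}
Conjugating $D$ and $\Theta$ by a coalgebra automorphism $\varphi$ with $\varphi_1=\Id$ preserves the hypotheses. Suppose that $\varphi$ has just one further component $\varphi_j$, and put $\tilde\Theta=\varphi\Theta\varphi^{-1}$. The equation $\tilde\Theta\varphi=\varphi\Theta$ gives $\tilde\Theta_i=\Theta_i$ for $i<j$, and
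\[
\tilde\Theta_j=\Theta_j+\varphi_j\hat E_A-E_A\varphi_j=\Theta_j+(j-1)\varphi_j .
\]
If $j\not\equiv1\bmod p$, we can choose $\varphi_j$ so that $\tilde\Theta_j=0$. We do this for all such $j\geq2$ in increasing order. The composite of these automorphisms stabilizes in each arity, so we may assume that $\Theta_j=0$ unless $j\equiv1\bmod p$.

For $n\leq k$, the arity $n$ component of $[D,\Theta]=0$ now reads
\[
(n-2)\,d_n+\sum_{j\geq2,\ j\equiv1}[d_{n-j+1},\Theta_j]=0 .
\]
Let $n\not\equiv2$. Every index $n-j+1$ in the sum is smaller than $n$ and congruent to it, so the sum vanishes by induction. Hence $d_n=0$.
\end{proof}

\begin{proof}[Proof of \Cref{thmB}(i)]
We may assume that $A$ and $B$ are minimal, and that the operations of $B$ vanish as stated. Let $r$ be a homotopy retract of $f\colon A\to B$, so that $r_{0,0}f_1=\Id$. By \eqref{eq:euler}, $\delta E_B$ vanishes in arities $\leq k$. Put $\Theta=r_*f^*E_B$. Then $\delta\Theta=r_*f^*\delta E_B$ also vanishes in arities $\leq k$. Since $f_1$ preserves degrees, $\Theta_1=r_{0,0}E_Bf_1=E_A$. Now apply \Cref{lem:normal}.
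\end{proof}

\subsection{Setup for the converse}
Part (ii) is trivial for $p=0$. So let $p>0$, and let $H$ be a minimal model of the unital dga $A$ with $d_n=0$ unless $n\equiv2\bmod p$.

For the rest of this section all objects carry a second grading, the \emph{level}, which does not affect signs. Bidegrees are written as (degree, level), and differentials have bidegree $(1,1)$. We use central variables $t$ and $z$ of bidegree $(0,-1)$, and $u$ of bidegree $(0,-p)$.

Consider the unital cobar construction $T(s^{-1}\overline TsH)$. It is a model for $A^+$. Give level $1-j$ to the generators in $s^{-1}(sH)^{\otimes j}$. The differential is a sum $\sum_{i\geq0}\partial_i$, where $\partial_0$ comes from deconcatenation and $d_2$, and $\partial_i$ comes from $d_{ip+2}$ for $i\geq1$. Since $\partial_i$ raises the level by $1+ip$, we obtain a bigraded dga
\[
U=\Big(T(s^{-1}\overline TsH)[u],\ \sum u^i\partial_i\Big),
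\]
concentrated in levels $\leq0$. The quotient $U/(u-1)$ is a model for $A^+$. The quotient $U/u$ is the usual resolution of the graded algebra $(H,m_2)^+$, so its cohomology is $H^+$, in level $0$. Put
\[
N=U\otimes_{\kk[u]}\kk[t]\quad(u\mapsto t^p),\qquad\qquad S=U[t]\otimes\Lambda(e),\quad de=u-t^p,
\]
where $e$ is an exterior generator of bidegree $(-1,-p-1)$. The projection $\pi\colon S\to N$ with $\pi(e)=0$ is a quasi-isomorphism, since $u-t^p$ is not a zero divisor in $U[t]$.

Next we take the endomorphism algebra of the Koszul complex of $z$,
\[
K=\kk[z]\langle\varepsilon,\eta\rangle/(\varepsilon^2,\ \eta^2,\ \varepsilon\eta+\eta\varepsilon-1),\qquad d=z[\eta,-],
\]
with $\varepsilon$ of bidegree $(-1,-2)$ and $\eta$ of bidegree $(1,2)$. It has the $\kk[z]$-basis $1,\varepsilon,\eta,\varepsilon\eta$, and $d\varepsilon=z$, $d\eta=0$. Put
\[
G=U\otimes_{\kk[u]}K\quad(u\mapsto z^p),\qquad\qquad G_t=\big(G[t],\ d-t[\eta,-]\big).
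\]
The twisted differential squares to zero because $d\eta=\eta^2=0$. On $K[t]$ it equals $(z-t)[\eta,-]$.

\begin{lem}\label{lem:rho}
There are a map of dgas $\iota\colon S\to G_t$ and a map of dg $S$-bimodules $\rho\colon G_t\to N$ with $\rho\iota=\pi$.
\end{lem}

\begin{proof}
Let $\iota$ be the obvious map on $U[t]$, and set $\iota(e)=(z-t)^{p-1}\varepsilon$. This element squares to zero, graded-commutes with $U[t]$, and has differential $(z-t)^p=z^p-t^p$. So $\iota$ is a map of dgas.

Let $\rho$ be induced by the $\kk[t]$-linear map $K[t]\to\kk[t]$ that sends $z^j$ to $t^j$ and kills $z^j\varepsilon$, $z^j\eta$ and $z^j\varepsilon\eta$. This map is $\kk[u]$-linear and vanishes on $(z-t)K[t]$. Hence $\rho$ is a $U[t]$-bilinear chain map. As $p\geq2$, left and right multiplication by $\iota(e)$ land in $(z-t)G[t]$, which $\rho$ kills. So $\rho$ is $S$-bilinear, and clearly $\rho\iota=\pi$.
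\end{proof}

We will enlarge $G$ until it is formal and the twist is trivial, while keeping the retract.

\subsection{Attaching cells}
Put $\bar S=S/t$. Its cohomology is $H^+$, in level $0$. Call a bigraded left, right or bimodule $Q$ over $\bar S$ \emph{good} if $\RHom(Q,L)$ has no cohomology in positive levels whenever $L$ has none. This notion is invariant under quasi-isomorphisms and has the following properties.
\begin{enumerate}
\item[(a)] Free modules on generators of level $\geq0$ are good.
\item[(b)] If $0=Q_0\subset Q_1\subset\cdots$ has good quotients, then $\bigcup Q_i$ is good. Indeed, each $Q_i$ is good, and the maps $\RHom(Q_{i+1},L)\to\RHom(Q_i,L)$ are onto in level $0$ cohomology. So the Milnor sequence gives the claim.
\item[(c)] Let $Q$ be a good left module, $Q'$ a good right module, and $V$ a complex with cohomology in levels $\geq0$. Then $Q\otimes V$ is a good left module, $V\otimes Q'$ is a good right module, and $Q\otimes V\otimes Q'$ is a good bimodule. This follows from tensor--Hom adjunction. In the last case, the complex in question is $\RHom_{\bar S}(Q,\Hom_\kk(V,\RHom_{\bar S^{op}}(Q',L)))$.
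\end{enumerate}

\begin{lem}\label{lem:cells}
There is an inclusion of bigraded dgas $G\subset G'$ such that $H(G')$ is concentrated in level $0$ and $G'/G$ is a good $\bar S$-bimodule.
\end{lem}

\begin{proof}
Let $G_\varepsilon\subset G$ be the subalgebra generated by $U$, $z$ and $\varepsilon$. It is the Koszul complex of $z$ on $U\otimes_{\kk[u]}\kk[z]$. Both $\bar S$ and $G_\varepsilon$ project quasi-isomorphically to $U/u$, so $\bar S\to G_\varepsilon$ is a quasi-isomorphism. Moreover
\[
G=G_\varepsilon\oplus G_\varepsilon\eta=G_\varepsilon\oplus\eta G_\varepsilon .
\]
Hence $G$ has cohomology in levels $0$ and $2$, and by (a) it is good as a left and as a right module.

Put $G^{(0)}=G$. Obtain $G^{(i+1)}$ from $G^{(i)}$ by freely adjoining a space $X_i$ of generators whose differentials represent a homogeneous basis of the cohomology in positive levels. Then $X_i$ lies in levels $\geq0$. Filtering $G^{(i+1)}$ by the number of letters from $X_i$ gives the quotients
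\[
G^{(i)}\otimes(X_i\otimes G^{(i)})^{\otimes j},\qquad j\geq0 .
\]
By induction, (b) and (c), each $G^{(i)}$ has cohomology in levels $\geq0$ and is good on either side, and each $G^{(i+1)}/G^{(i)}$ is a good bimodule. Take $G'=\bigcup G^{(i)}$. Every class of positive level dies in the union, and $G'/G$ is good by (b).
\end{proof}

\subsection{Untwisting}
Let $\hat G$ be the $t$-adic completion of $G'[t]$ in each bidegree. Its part of level $\ell$ consists of the series $\sum_{j\geq0}t^jg_j$ with $g_j$ of level $\ell+j$. Write $\hat G_t$ for $\hat G$ with the differential $d-t[\eta,-]$. It contains $G_t$.

\begin{lem}\label{lem:extend}
The map $\rho$ extends to a morphism $\hat G_t\to N$ in the derived category of bigraded modules over $S\otimes_{\kk[t]}S^{op}$.
\end{lem}

\begin{proof}
Put $Q=\hat G_t/G_t$. The obstruction is a class of bidegree $(1,1)$ in $\RHom(Q,N)$, so it suffices to show that this complex has no cohomology in positive levels.

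The module $Q$ has no $t$-torsion, and $Q/t=G'/G$. If $P\to Q$ is a semifree resolution, then $P/t$ is therefore a semifree resolution of the good bimodule $G'/G$. Since $N$ lies in levels $\leq0$, we have $N=\lim N/t^j$ in each bidegree. Thus $\Hom(P,N)$ is the limit of a tower of surjections with kernels $\Hom(P/t,\,t^jN/t^{j+1}N)$. These kernels have no cohomology in positive levels, and the Milnor sequence applies as in (b).
\end{proof}

\begin{lem}\label{lem:untwist}
$\hat G_t$ is quasi-isomorphic to $H(G')[t]$ as a bigraded dga over $\kk[t]$.
\end{lem}

\begin{proof}
Set $g_0=1$. For $j\geq1$, choose inductively $g_j\in G'$ of bidegree $(0,j)$ with $dg_j=\eta g_{j-1}$. This is possible because $\eta g_{j-1}$ is a cocycle of positive level. The unit $g=\sum t^jg_j\in\hat G$ satisfies $dg=t\eta g$. Therefore
\[
d(gxg^{-1})=g(dx)g^{-1}+t[\eta,gxg^{-1}],
\]
and conjugation by $g$ is an isomorphism $(\hat G,d)\to\hat G_t$.

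Let $G'_{\leq0}\subset G'$ be the subalgebra spanned by the elements of negative level and the cocycles of level $0$. Since $H(G')$ lies in level $0$, both maps in
$(\hat G,d)\leftarrow G'_{\leq0}[t]\to H(G')[t]$
are quasi-isomorphisms.
\end{proof}

\begin{proof}[Proof of \Cref{thmB}(ii)]
The functor $M\mapsto M/(t-1)$ is exact on bigraded $\kk[t]$-modules, so it preserves quasi-isomorphisms. By \Cref{lem:untwist}, $B=\hat G_t/(t-1)$ is formal. The algebra $S/(t-1)\simeq U/(u-1)$ is a model for $A^+$. By Lemmas \ref{lem:rho} and \ref{lem:extend}, the map $S/(t-1)\to B$ has a left inverse in the derived category of bimodules. Finally, $A\to A^+$ has the bimodule retract $\lambda+a\mapsto\lambda1_A+a$. So the composite $A\to A^+\simeq S/(t-1)\to B$ has a homotopy retract.
\end{proof}

\section{Proof of \Cref{thmA}}

We follow \cite[\S4]{MSZ23}. Since cochains are not commutative, we first have to make the duality map bilinear. This is known to be possible, see \cite{TZ07} and \cite[\S3.1]{Em26}. We give a short proof of the natural version that we need.

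\subsection{Algebraic preliminaries}\label{sec:dual}
Here $\kk$ is a field or $\Z$. For a unital dga $A$, let $\Br(A)\to A$ be the two-sided bar resolution. For a bimodule $M$, let $CH(A,M)=M\otimes_{A\otimes A^{op}}\Br(A)$ be the Hochschild chain complex. It contains $M$ as a subcomplex. We abbreviate $CH(A)=CH(A,A)$. Let $D_dM$ be the shifted dual bimodule, with $(D_dM)^i=\Hom(M^{d-i},\kk)$.

\begin{lem}\label{lem:chi}
There is a chain map $\chi\colon CH(C^*(X))\to C^*(X)$ that is natural in the space $X$ and restricts to the identity on $C^*(X)$.
\end{lem}

\begin{proof}
We use acyclic models. Let $K_m$ be the cochain algebra of the simplicial set $\Delta[m]$. The unit $\kk\to K_m$ is a quasi-isomorphism, so $CH(K_m)/K_m$ is an acyclic complex of free modules. We construct functionals $\phi_m$ on $CH(K_m)^m$ that restrict on $K_m$ to evaluation at the top simplex and satisfy
\[
\phi_m\circ d=\sum_i(-1)^i\phi_{m-1}\circ\partial_i^*,\qquad\phi_{-1}=0 .
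\]
By induction, the right hand side is a closed functional. Extend the evaluation arbitrarily to a functional $\phi'$. The right hand side minus $\phi'\circ d$ is a closed functional on $CH(K_m)/K_m$, so it equals $\phi''\circ d$ for some $\phi''$ vanishing on $K_m$. Put $\phi_m=\phi'+\phi''$.

A singular $m$-simplex $\sigma$ induces a map of dgas $\sigma^*\colon C^*(X)\to K_m$. For $x$ of degree $m$, we set $\chi(x)(\sigma)=\phi_m(\sigma^*x)$.
\end{proof}

Let $A=C^*(X)$, and let $M$ be $A$ or the ideal $C_c^*(X)$ of compactly supported cochains. By naturality, $\chi$ maps $CH(A,M)$ to $M$. A closed functional $\phi\colon M^d\to\kk$ thus gives a closed functional $\phi\chi$ on $CH(A,M)$. By adjunction, this is a map of dg bimodules
\[
m_\phi\colon\Br(A)\to D_dM .
\]
In cohomology, $m_\phi$ is $H(A)$-linear and sends $1$ to $[\phi]$. So it is a quasi-isomorphism if $[\phi]$ is a fundamental class.

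\subsection{Finishing the proof}
Put $A=C^*(X)$ and $B=C^*(Y)$. In Situation \ref{sit:PD} take $M=A$ and $N=B$. In Situation \ref{sit:mfds} take $M=C^*_c(X)$ and $N=C_c^*(Y)$. By assumption there is a closed functional $\psi$ on $N$ such that $\phi=\psi\circ f^*$ represents a fundamental class. Since $\chi$ is natural, the diagram of dg $A$-bimodules
\[
\begin{tikzcd}
D_dM & D_dN \ar[l,swap,"D_df^*"]\\
\Br(A)\ar[u,"m_\phi"]\ar[r,"f^*"] & \Br(B)\ar[u,swap,"m_\psi"]
\end{tikzcd}
\]
commutes. As $m_\phi$ is a quasi-isomorphism, $A\to B$ has a left inverse in the derived category of $A$-bimodules. Now \Cref{thmB}(i) applies. \qed

\section{Proof of \Cref{thmC}}

Write $n=pw+2$ with $w\geq1$, and put $\alpha=4p+2$. We work over $\Z$ until \Cref{sec:final}.

\subsection{Preliminary calculations}
In this subsection degrees are homological. Let $V_0$ be free on generators $a,b,h,c$ and $x_i,\ell_i$ for $0\leq i<p$, of the even degrees
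\[
|a|=|b|=|h|=\alpha,\qquad|c|=(w+1)\alpha-2,\qquad|x_i|=|\ell_i|=\alpha+i(w\alpha-2).
\]
Put $x_p=0$. Let $I\subset TV_0$ be the ideal generated by the following homogeneous relations, for $0\leq i<p$:
\begin{gather}
[a,b],\qquad[a,h],\qquad[a,c],\qquad[b,x_i],\label{R1}\\
[a,\ell_i]-[h,x_i],\qquad[b,\ell_i]-[h,x_i],\qquad p\,[h,x_i],\label{R2}\\
\kappa_i=[c,x_i]-[h,x_{i+1}].\label{R3}
\end{gather}
Let $V=V_0\oplus V_1$, where $V_1$ has a generator $e_\kappa$ for each relation $\kappa$. Define a quadratic differential on $TV$ by $\partial V_0=0$ and $\partial e_\kappa=\kappa$. The relation $\kappa_{p-1}=[c,x_{p-1}]$ has degree $n\alpha-2p$, and all others have smaller degree. We write $e=e_{\kappa_{p-1}}$.

Let $R=\Z[y]/(y^{p+1})$ with $|y|=-2$, and let
\[
\theta=\ad_a^{pw}[h,x_0],
\]
an element of word length $n$ and degree $n\alpha$. Define an $R$-linear differential $\partial_\theta$ on $R\otimes TV$ by $\partial_\theta e=\kappa_{p-1}-y^p\theta$, and by $\partial_\theta=\partial$ on the other generators.

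\begin{lem}\label{lem:iso}
There is an isomorphism $\Phi\colon(R\otimes TV,\partial_\theta)\to(R\otimes TV,\partial)$ of dgas over $R$ whose linear part is the identity.
\end{lem}

\begin{proof}
Let $\Phi$ fix $a$, $b$ and $h$, and set
\[
\Phi(c)=c+y\ad_b^wh,\qquad\Phi(x_i)=\sum_j\binom ijy^j\ad_a^{wj}x_{i-j},\qquad\Phi(\ell_i)=\sum_j\binom ijy^j\ad_a^{wj}\ell_{i-j}.
\]
We compute modulo $I$. There $\ad_a$ commutes with $\ad_b$, $\ad_h$ and $\ad_c$, so $\Phi$ sends the relations \eqref{R1} to zero. For the same reason, it sends a relation in \eqref{R2} of index $i$ to a combination of $\ad_a$-iterates of the corresponding relations of index $\leq i$, hence to zero.

Put $q_i=[h,x_i]$, so that $q_p=0$. By \eqref{R2},
\[
\ad_bq_i=\ad_b\ad_a\ell_i=\ad_a\ad_b\ell_i=\ad_aq_i .
\]
Since $\ad_b$ kills $\ad_a^jx_i$, it follows that
\[
[\ad_b^wh,\ad_a^jx_i]=\ad_b^w\ad_a^jq_i=\ad_a^{w+j}q_i .
\]
Also $[c,\ad_a^jx_i]=\ad_a^jq_{i+1}$ by \eqref{R3}. Hence
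\[
[\Phi c,\Phi x_i]=\sum_j\binom ijy^j\ad_a^{wj}\big(q_{i-j+1}+y\ad_a^wq_{i-j}\big)=\sum_{j=0}^{i+1}\binom{i+1}jy^j\ad_a^{wj}q_{i+1-j}.
\]
For $i<p-1$ this is $[h,\Phi x_{i+1}]$. For $i=p-1$, the term with $j=0$ is zero, and the terms with $0<j<p$ vanish because $pq_{p-j}=0$. What remains is $y^p\theta=\Phi(y^p\theta)$.

We have shown that $\Phi(\partial_\theta e_\kappa)\in R\otimes I$ for every relation $\kappa$. So $\Phi(\partial_\theta e_\kappa)=\kappa+\sum_{j\geq1}y^j\nu_j$, with $\nu_j\in I$ of word length $wj+2$. Every element of $I$ is a $\partial$-boundary, so $\nu_j=\partial\xi_j$ with $\xi_j$ of word length $wj+1\geq2$. Setting $\Phi(e_\kappa)=e_\kappa+\sum y^j\xi_j$ makes $\Phi$ a chain map. It is invertible, being the identity modulo the nilpotent element $y$.
\end{proof}

\subsection{Two finite complexes}
We recall the models of Adams and Hilton \cite{AH56}. Let $Z$ be a finite CW complex with one $0$-cell and no $1$-cells. Then $C_*(\Omega Z)$ has a free model with one generator of degree $j-1$ for each $j$-cell, $j>0$. Attaching a cell along $\gamma$ adjoins a generator, whose differential is any cycle representing the Hurewicz image of the adjoint of $\gamma$. Whitehead products give commutators, up to sign \cite{Sa53}. If the cellular differential vanishes, then by Adams' cobar theorem \cite{Ad56} the transpose of this model is a minimal model of $\tilde C^*(Z)$. The operation $d_j$ is transpose to the part of the differential of word length $j$.

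Take a wedge of spheres $S^{|g|+1}$, one for each generator $g$ of $V_0$, and attach one cell for each relation along the corresponding combination of Whitehead products. This gives a complex $F$ with model $(TV,\partial)$. It is formal because $\partial$ is quadratic. It has a unique cell of top dimension $n\alpha-2p+2$, corresponding to $e$. We write $g^*\in H^*(F)$ for the class dual to a generator $g$ of $V$.

Let $\beta\in\pi_{n\alpha+1}(F)$ be the iterated Whitehead product corresponding to $\pm\theta$, with a sign to be fixed below. Define
\[
\psi\colon S^{2p-1}\times F\longrightarrow(S^{2p-1}\times F)\vee S^{n\alpha+1}\xrightarrow{(\mathrm{pr},\beta)}F
\]
by pinching a sphere off the top cell.

Let $P$ be $S^{2p}$ or $\CP^p$. We regard $H^*(P)$ as a subring of $R$ with top class $y^p$. Let $P^\circ$ be the complement of an open disc in the top cell of $P$, and put
\[
Z_P=(P^\circ\times F)\cup(\DD^{2p}\times F),\qquad\text{glued along }(v,x)\mapsto(v,\psi(v,x)).
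\]
The map $\psi$ differs from the projection only on the top cell. So up to homotopy, $Z_P$ arises from $P\times F$ by adding $\pm\beta$ to the attaching map of its unique top cell.

\begin{lem}\label{lem:model}
$C^*(Z_P)$ has a minimal model with underlying algebra $H^*(P)\otimes H^*(F)$ whose only higher operation is $d_n$. This operation vanishes on basis elements unless all inputs lie in $\tilde H^*(F)$. There it is given by pairing with $\pm\theta$ and multiplying by $y^pe^*$.
\end{lem}

\begin{proof}
Triangulate $P$. Its normalized simplicial cochains vanish above degree $2p$. So sending the generator of $H^*(P)$ to a representing cocycle defines a quasi-isomorphism of dgas. Thus $P$ is formal as an augmented algebra, and by the Eilenberg--Zilber theorem so is $P\times F$. The Adams--Hilton model of $P\times F$ is therefore isomorphic, with linear part the identity, to $(TW,\partial)$, where $\partial$ is transpose to the cup product.

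Let $\omega\in W$ be the generator of top degree, and let $W'$ be spanned by the others. For degree reasons, the isomorphism preserves $TW'$ and changes $\omega$ by an element of $TW'$. Hence $(TW',\partial)$ is a model for the complement $Z'$ of the top cell of $P\times F$, and the attaching map of that cell is represented by $\partial\omega$.

The homology of $\Omega S^{2p}$ lies in degrees divisible by $2p-1$, and that of $\Omega\CP^p$ lies in degrees $\equiv0,1\bmod 2p$. Both vanish in degree $\alpha=4p+2$. Since $\Omega F$ is $(\alpha-1)$-connected, we get $H_\alpha(\Omega Z')=H_\alpha(\Omega F)$, and a class in this group is determined by its linear part. So the spheres of $a$, $h$ and $x_0$ are represented in $(TW',\partial)$ by these same generators, and $\beta$ is represented by $\pm\theta$. A model for $Z_P$ is thus obtained by replacing $\partial\omega$ with $\partial\omega\pm\theta$. Now transpose and adjoin a unit.
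\end{proof}

We choose the sign of $\beta$ so that for $P=\CP^p$ the sign of $d_n$ matches that in $\partial_\theta$. For $P=S^{2p}$ the sign will not matter.

\begin{cor}\label{cor:formal}
$Z_{\CP^p}$ is formal over $\Z$.
\end{cor}

\begin{proof}
Transposing $(R\otimes TV,\partial_\theta)$ over $R$ gives an $R$-linear $A_\infty$-structure on $R\otimes\tilde H^*(F)$. Adjoin a strict unit over $R$. The result is the model of \Cref{lem:model}, because $y\cdot y^p=0$. By \Cref{lem:iso} it is isomorphic to the graded algebra $R\otimes H^*(F)$.
\end{proof}

\subsection{Passing to closed manifolds}
The next lemma is an integral version of the Poincar\'e dualization of \cite{MSZ22}.

\begin{lem}\label{lem:double}
Let $W$ be a compact simply connected smooth manifold with free homology, let $L>\dim W\geq 1$, and put $M=\partial(W\times\DD^{L+1})$. Then $M$ is simply connected, has free homology, and retracts onto $W$. If $C^*(W)$ has a minimal model with $d_j=0$ for all $j$ in some set of integers $\geq3$, then so does $C^*(M)$.
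\end{lem}

\begin{proof}
The manifold $M$ is the double of $W\times\DD^L$, so it is simply connected. The projection $M\to W$ has a section. Put $d=\dim M<2L$. Then $C^*(M)=A\oplus J$, where $A=C^*(W)$ is a subalgebra and $J=C^*(M,W)$ is an ideal. By excision and duality, $H(J)\cong H_{d-*}(W)$ is free and lies in degrees $\geq L$.

We first remove the product on $J$. Let $\tilde A\subset A$ be the reduced cochains. Transfer the structure of $\tilde A\oplus J$ to cohomology, using a contraction that respects the direct sum. An operation of arity $j$ with at least two inputs in $H(J)$ lands in degree at least
\[
2L+2(j-2)+2-j>d,
\]
so it vanishes. The formulas for the other operations never multiply two elements of $J$. Hence the square-zero extension has the same minimal model, and $C^*(M)\simeq A\ltimes J$.

By \Cref{sec:dual}, the $A$-bimodules $A\oplus J$ and $D_dA\oplus D_dJ$ are quasi-isomorphic. The cohomology of $A$ and $D_dJ$ lies in degrees $<L$, and that of $J$ and $D_dA$ lies in degrees $\geq L$. So $J\simeq D_dA$, and $C^*(M)\simeq A\ltimes D_dA$.

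Finally, a minimal model $H\to A$ induces quasi-isomorphisms of $A_\infty$-algebras
\[
H\ltimes D_dH\longleftarrow H\ltimes D_dA\longrightarrow A\ltimes D_dA .
\]
The operation of arity $j$ on the left consists of $d_j$ and its transposes, so it vanishes if $d_j$ does.
\end{proof}

We now thicken the complexes $Z_P$ compatibly. Choose a compact codimension zero submanifold $N_0\subset\DD^m$ that is homotopy equivalent to $F$. Represent $\psi$ by a smooth map $S^{2p-1}\times N_0\to\operatorname{int}N_0$, and put $N=N_0\times\DD^m$. For small $\epsilon>0$,
\[
(v,x,\xi)\longmapsto\big(v,\ \psi(v,x)+\epsilon\xi,\ \epsilon x\big)
\]
is an embedding $S^{2p-1}\times N\to S^{2p-1}\times\operatorname{int}N$. Use it to glue $\DD^{2p}\times N$ to $P^\circ\times N$, and smooth the corners. We obtain a compact manifold $W_P\simeq Z_P$. For large $L$, define
\[
Y=\partial\big(W_{\CP^p}\times\DD^{L+1}\big),\qquad X=\partial\big(W_{S^{2p}}\times\DD^{L+1}\big).
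\]
Choose a map $(\CP^p)^\circ\to(S^{2p})^\circ$ that is the identity on a collar of the boundary. It induces a boundary-preserving map $W_{\CP^p}\to W_{S^{2p}}$, which is a homeomorphism over the interior of the piece $\DD^{2p}\times N$. The resulting map $Y\to X$ has degree one for suitable orientations.

By \Cref{cor:formal} and \Cref{lem:double}, $Y$ is formal over $\Z$. By Lemmas \ref{lem:model} and \ref{lem:double}, $X$ has a minimal model whose only higher operation is $d_n$.

\subsection{Finishing the proof}\label{sec:final}
It remains to show that $d_n$ cannot be removed over $\F_p$. Let $H$ be the reduction modulo $p$ of the model of $Z_{S^{2p}}$ in \Cref{lem:model}. Suppose that $C^*(X;\F_p)$ has a minimal model $H'$ with $d'_j=0$ for $3\leq j\leq n$. The inclusion $W_{S^{2p}}\to X$ induces an $A_\infty$-morphism $f\colon H'\to H$. The retraction induces a ring homomorphism $\sigma\colon H\to H'$ with $f_1\sigma=\Id$.

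In terms of matrix units, define $\lambda\colon TV_0\to M_3(\F_p)$ by
\[
a\mapsto E_{11}+E_{22},\qquad b\mapsto E_{11},\qquad h\mapsto E_{12},\qquad x_0\mapsto E_{23},\qquad\ell_0\mapsto E_{13},
\]
sending all other generators to zero. The elements $[a,b]$, $[a,h]$ and $[b,x_0]$ map to zero, while $[a,\ell_0]$, $[b,\ell_0]$ and $[h,x_0]$ all map to $E_{13}$. Hence $\lambda$ kills all the relations, and $\lambda(\theta)=E_{13}$.

Extend all multilinear maps to matrix coefficients by multiplying the matrices in order, and put
\[
\tau=\sum_{g\in\{a,b,h,x_0,\ell_0\}}sg^*\otimes\lambda(g)\ \in\ sH^{\alpha+1}\otimes M_3(\F_p).
\]
Then $d_2(\tau,\tau)=0$, and the coefficient of the top class $y^pe^*$ in $d_n(\tau,\dots,\tau)$ is $\pm E_{13}$. The element $\tau'=\sigma(\tau)$ satisfies $d'_j(\tau',\dots,\tau')=0$ for all $j\leq n$. Evaluating the morphism equation for $f$ on $n$ copies of $\tau'$ therefore gives
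\begin{equation}\label{eq:mc}
d_n(\tau,\dots,\tau)+\sum_{i+j=n}d_2(\tau_i,\tau_j)=0,\qquad\tau_i=f_i(\tau',\dots,\tau')\in sH^{i\alpha+1}\otimes M_3(\F_p).
\end{equation}

Since $\partial e=[c,x_{p-1}]$, a product of two basis elements of $H$ can involve $y^pe^*$ only if one factor is $1$, $y^p$, $c^*$ or $x_{p-1}^*$. Modulo $\alpha=4p+2$, these classes have degrees
\[
0,\qquad2p,\qquad-1,\qquad1-2(p-1),
\]
and none of these is congruent to $1$. So the sum in \eqref{eq:mc} contributes nothing to the top class, whereas the first term contributes $\pm E_{13}$. This contradiction proves \Cref{thmC}. \qed

\begin{rem}
The manifolds above have large dimension. For $p=2$, in Situation \ref{sit:PD}, there is a very small example. Consider
\[
f\colon S^1\times\RP^3\to L(4,1),\qquad(e^{2\pi it},[z])\mapsto[e^{\pi it/2}z].
\]
The source is formal over $\F_2$, by the argument at the start of the proof of \Cref{lem:model}. The generator $x\in H^1(L(4,1);\F_2)$ pulls back to the class of the circle. The generator of $H^2(L(4,1);\F_2)$ restricts non-trivially to $\RP^3$. So $f^*$ is non-zero on their product, and $f$ is dominant over $\F_2$.

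However, $L(4,1)$ is not formal over $\F_2$. Since $x^2=0$, formality would give $0\in\langle x,x,x,x\rangle$. By \cite{Dw75}, there would then be a unipotent upper triangular $5\times5$ matrix over $\F_2$ of order dividing $4$ whose superdiagonal entries all equal $1$. Every matrix of this shape has order $8$.
\end{rem}

\end{document}
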